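\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact rotating hairy black holes with a single Killing vector in (2+1)-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain in closed form rotating AdS$_3$ black holes whose real, conformally
coupled scalar hair is not axisymmetric. The hair is an elliptic wave which
corotates with the horizon. In the Einstein frame the metric is smooth on and
outside the horizon and has exactly one Killing vector. The mass and the
angular momentum are independent of each other and of the couplings. We give
necessary and sufficient conditions for a horizon and count the black holes with
given charges. Their number grows without bound with the mass, and some are
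extremal. We also prove that, for an arbitrary analytic potential, there are no
other black holes in which a stationary circular metric of non-constant
curvature carries hair depending on time or angle. The first law holds, and the
solutions with nodeless hair have more entropy than the axisymmetric hairy black
hole with the same charges. One extremal family is elementary and needs no
self-interaction.
\end{abstract}

\section{Introduction}

Three-dimensional gravity is one of the few settings in which the back reaction
of matter on a black hole can be followed exactly. The vacuum solution of
Ba\~nados, Teitelboim and Zanelli (BTZ) \cite{BTZ} was dressed with a conformal
scalar in \cite{MZ}. Henneaux, Mart\'inez, Troncoso and Zanelli (HMTZ)
\cite{HMTZ} added a $\phi^6$ potential, and a boost of their solution gives a
rotating black hole \cite{CFM}. Zhao, Xu and Zhu \cite{ZXZ} found another
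rotating solution, for a potential with two couplings $X$ and $Y$, together with
a necessary condition for it to have a horizon (see also \cite{XZZ}). Its mass
and angular momentum are tied to each other by the couplings, and it is static
when $Y=0$. A general algorithm for stationary axisymmetric solutions was given
in \cite{Aparicio}. In all these works the scalar depends on the radius only.

Rotating black holes need not have this much symmetry. Examples with a single
helical Killing vector were found numerically in five dimensions \cite{DHS}. In
AdS$_3$, Iizuka, Ishibashi and Maeda \cite{IIM} constructed one with a real
scalar, to fourth order in the amplitude of the hair. Dias, Sola Gil and Santos
\cite{DSS} recently obtained nonlinear families numerically, using a complex
scalar whose phase breaks the symmetry. The exact solutions closest to ours are
the hairy C-metrics of \cite{CDMO}, whose horizons are closed up by a domain
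wall, and the stealth fields of \cite{AMZ,EGL}, which depend on time or angle
but do not back react. Barja\v{s}i\'c and Smoli\'c \cite{BS} showed that a
conformally coupled scalar in three dimensions must share the isometries of the
metric unless the potential is $\Lambda+X\phi^6$. For that potential the
counterexamples they list are stealth fields.

In this paper we keep the action of \cite{ZXZ}, allow any stationary circular
metric, and drop the assumption $\phi=\phi(r)$. A new branch of solutions then
appears. For every $X<1/(512\ell^2)$, and every mass and angular momentum with
$|J|<\ell M$, it contains one black hole with $n$ lumps of nodeless hair for each
integer
\begin{align}
1\le n<N,\qquad N^2=\frac{M+\sqrt{M^2-J^2/\ell^2}}{2\pi}. \label{N}
\end{align}
Here $\ell$ is the AdS radius and $8\pi G=1$. The branch also contains one black
hole with sign-changing hair for each even $n$ up to an explicit bound. To our
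knowledge these are the first smooth, back-reacting, non-axisymmetric hairy black
holes in AdS$_3$ to be known in closed form.

Section 2 treats the field equations. There we complete the analysis of the
radial branch of \cite{ZXZ} and classify the black holes with non-radial hair.
Section 3 presents the new solution, its symmetry and its charges. Horizons and
entropy are the subject of Section 4. Known limits and an elementary special case
are collected in Section 5, and Section 6 contains some closing comments.

\section{Field equations and generic solutions}

We start from
\begin{align}
I=\frac12\int\dd^3x\sqrt{-g}\left[R-(\nabla\phi)^2-\frac18R\phi^2-2V(\phi)\right],
\end{align}
and take $V$ and the fields to be real analytic. The field equations are
\begin{align}
\Big(1-\frac{\phi^2}{8}\Big)G_{\mu\nu}&=\partial_\mu\phi\,\partial_\nu\phi
-\frac12g_{\mu\nu}(\nabla\phi)^2
+\frac18(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\phi^2-Vg_{\mu\nu},\label{Ein}\\
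\Box\phi-\frac18R\phi&=V'(\phi).\label{KG}
\end{align}
Let $\langle\cdot\rangle$ denote the trace-free part, and put
$S_{\mu\nu}=\langle R_{\mu\nu}\rangle$ and $\tau=8/\phi^2-1$. Where $\phi\neq0$,
and given (\ref{KG}), eq.(\ref{Ein}) is equivalent to the pair
\begin{align}
\langle\nabla_\mu\nabla_\nu\tau\rangle&=\tau(1+\tau)S_{\mu\nu},\label{TF}\\
R&=6V-\phi V'.\label{TR}
\end{align}
By a stationary circular metric we mean
\begin{align}
\dd s^2=\dd\rho^2+h_{ab}(\rho)\,\dd x^a\dd x^b,\qquad x^a=(t,\psi),\qquad
\psi\sim\psi+2\pi,\label{circ}
\end{align}
with $h_{ab}$ Lorentzian. This includes the ansatz of \cite{ZXZ},
\begin{align}
\dd s^2=-f\,\dd t^2+\frac{\dd r^2}{f}+r^2(\dd\psi+\omega\,\dd t)^2.\label{ZXZ}
\end{align}

\subsection{Radial hair}

For (\ref{ZXZ}) with $\phi=\phi(r)$, it was shown in \cite{ZXZ} that $\phi^{-2}$
is linear in $r$. We write
\[
p\equiv\frac{\phi^2}{8}=\frac{B}{r+r_0+B},\qquad B>0 .
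\]
The function $f$ was displayed there only for $r_0=0$, the general expression
being too long. It can be made short by using conserved quantities, in the spirit
of \cite{Aparicio}. With $k=h^{-1}h'$ we have
$R^a{}_b=-(rfk^a{}_b)'/(2r)$ and $\nabla^a\nabla_bp=fp'k^a{}_b/2$. The components
of (\ref{Ein}) along the orbits therefore say that the trace-free part of
$(1-p)rfk$ is constant. This amounts to the constancy of $r^3(1-p)\omega'$ and of
$r^3(1-p)(f/r^2-\omega^2)'$. In a frame which does not rotate at infinity,
\begin{align}
\omega=-aH,\qquad f=r^2\Big(\frac1{\ell^2}+\beta H+a^2H^2\Big),\qquad
H=6\int_r^\infty\Big(1+\frac{B}{s+r_0}\Big)\frac{\dd s}{s^3}.\label{radial}
\end{align}
The $rr$ equation gives the potential,
\[
V=\frac{fp^3}{B^2}-\Big(\frac{f'}2+\frac fr\Big)\frac{p^2}{B}
-(1-p)\Big(\frac{f'}{2r}+\frac{r^2\omega'^2}{4}\Big),
\]
and (\ref{KG}) follows from the Bianchi identity. For $r_0=0$ we get
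$H=(3r+2B)/r^3$, which is the solution of \cite{ZXZ}.

On the range $r>\max(0,-r_0)$, where $\phi^2<8$, the function $H$ decreases from
$+\infty$ to $0$. Horizons in this range are thus in one-to-one correspondence
with the positive roots of a quadratic in $H$. For $a\ne0$ there are two, one or
none according as $\beta$ is less than, equal to or greater than $-2|a|/\ell$.
The necessary bound of \cite{ZXZ} is therefore also sufficient, and it holds for
all $r_0$.

\subsection{Hair depending on time or angle}

Now take the general metric (\ref{circ}) and suppose that
$\partial_a\phi\not\equiv0$. We assume $S_{\mu\nu}\not\equiv0$, which excludes
only metrics of constant curvature, that is, the stealth case. We work on a
small open set where $\phi\neq0$, $\tau\ne0$ and $S_{\mu\nu}\neq0$, and shrink it
when necessary.

Since $R$ depends only on $\rho$, eq.(\ref{TR}) forces $6V-\phi V'$ to be
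constant. Hence, as in \cite{BS},
\begin{align}
V=\Lambda+X\phi^6,\qquad R=6\Lambda.\label{V}
\end{align}
This is the case $Y=0$ of the potential of \cite{ZXZ}. For $Y\neq0$ the hair is
necessarily radial.

The remaining information comes from the integrability of (\ref{TF}). For a
covector $v$ and a symmetric tensor $A$, let $v\times A$ and
$\operatorname{curl}A$ be the symmetric parts of
$\epsilon_\mu{}^{\alpha\beta}v_\alpha A_{\beta\nu}$ and
$\epsilon_\mu{}^{\alpha\beta}\nabla_\alpha A_{\beta\nu}$. Both vanish when $A$ is
a function times the metric. In three dimensions the Ricci identity gives
$\operatorname{curl}\nabla\nabla\tau=-\dd\tau\times S$. The curl of the right
hand side of (\ref{TF}) is
$(1+2\tau)\,\dd\tau\times S+\tau(1+\tau)\operatorname{curl}S$. With
$\chi=\ln|\tau|$ we obtain
\[
2\,\dd\chi\times S=-\operatorname{curl}S .
\]
Taking the Lie derivative along $K=K^a\partial_a$, with constant $K^a$, we find
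\begin{align}
\dd(K\chi)\times S=0.\label{key}
\end{align}
We need two simple facts.
\begin{itemize}
\item[(i)] \emph{If $v\ne0$ and $v\times S=0$, then $S$ is a multiple of
$\langle v\otimes v\rangle$.} Up to a factor, $v\times{}$ is the infinitesimal
Lorentz transformation fixing $v$. It acts on the irreducible five-dimensional
representation of $so(2,1)$, in which every nonzero generator has a
one-dimensional kernel. This kernel contains $\langle v\otimes v\rangle$. Note
that $S\neq0$ determines the direction of $v$, because a combination of two
tensors of rank one cannot be a nonzero multiple of the metric.
\item[(ii)] \emph{If $K\chi$ depends only on $\rho$, then $K\chi=0$.} Write
(\ref{TF}) as $\langle\nabla\nabla\chi+\dd\chi\otimes\dd\chi\rangle=(1+\tau)S$ and
take three Lie derivatives along $K$. The left hand side gives zero and the right
hand side gives $(K\chi)^3\tau S$.
\end{itemize}

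By (ii) there is a $K$ for which $v=\dd(K\chi)$ has a nonzero component along
the orbits. By (i) and (\ref{key}), $S\propto\langle v\otimes v\rangle$. The
isometry $x^a\to-x^a$ gives $S_{\rho a}=0$, so $v_\rho=0$. Being closed, $v$ is
then independent of $\rho$. Its direction is fixed by $S$ and is therefore also
independent of $x^a$. Hence $v\propto\dd\theta$, where $\theta$ is a constant
linear combination of $t$ and $\psi$.

Let $T$ be a second, independent linear combination. By (i), both
$\dd(\partial_T\chi)$ and $\dd(\partial_\theta\chi)$ are multiples of
$\dd\theta$. So $\partial_\rho\partial_\theta\chi=0$, and $\partial_T\chi$ is a
constant, which vanishes by (ii). We conclude that
\begin{align}
\tau=r(\rho)\,b(\theta),\qquad S=s(\rho)\langle\dd\theta^2\rangle,\label{sep}
\end{align}
where $r>0$ and $b$ is not constant.

We insert (\ref{sep}) into (\ref{TF}), with a dot for $\dd/\dd\rho$. The
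$\rho a$ components are
$b'(\dot r\,\delta^\theta_a-\frac r2h^{\theta b}\dot h_{ba})=0$, that is,
\begin{align}
r^2h^{\theta a}=\text{const}.\label{mixed}
\end{align}
If $h^{\theta\theta}\neq0$ we rescale $\theta$ so that
$r^2h^{\theta\theta}=\varepsilon=\pm1$. The other components give
$\langle\nabla\nabla r\rangle=r(s+rsb-b''/b)\langle\dd\theta^2\rangle$. The left
hand side does not depend on $\theta$, so $(b''/b)'=rs\,b'$ and $rs$ is
constant. There are thus constants $m$ and $c\neq0$ such that
\begin{align}
s=-\frac{3c}{2r},\qquad b''=mb-\frac32cb^2,\qquad
\langle\nabla\nabla r\rangle=-\Big(mr+\frac{3c}2\Big)\langle\dd\theta^2\rangle.
\label{red}
\end{align}
Three cases remain.
\begin{itemize}
\item[(A)] $\dot r\not\equiv0$ and $h^{\theta\theta}\ne0$. By (\ref{mixed}), a
shift of $T$ by a multiple of $\theta$ brings $h$ to the form
$\varepsilon(r^2\dd\theta^2-A(\rho)^2\dd T^2)$. The last equation in (\ref{red})
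becomes $\ddot r=\dot r\dot A/A$ and
$\dot r^2/r-\ddot r=-\varepsilon(mr+\frac32c)/r^2$. We can therefore set
$A=\dot r$ and integrate for $f=\dot r^2$. Using $R=6\Lambda$ we get
\begin{align}
\dd s^2=\varepsilon(r^2\dd\theta^2-f\dd T^2)+\frac{\dd r^2}{f},\qquad
f=-\Lambda r^2-\varepsilon\Big(m+\frac cr\Big).\label{A}
\end{align}
\item[(B)] $\dot r\not\equiv0$ and $h^{\theta\theta}=0$. After rescaling $T$,
$h=2r^2\dd\theta\,\dd T+h_{\theta\theta}(\rho)\dd\theta^2$. This is a wave with
null Killing vector $\partial_T$, of the type studied in \cite{AH}.
\item[(C)] $r$ is constant. Then $h^{\theta a}$ is constant.
\end{itemize}

\subsection{Selecting the black holes}

We call a solution a black hole if it has a connected exterior region of the form
(\ref{circ}) with the following properties. The fields are analytic there. As
$\rho\to\infty$, $h$ is asymptotic to a constant times
$e^{2\rho/\ell}(-\dd t^2/\ell^2+\dd\psi^2)$, and $\Lambda=-1/\ell^2$. The inner
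boundary is a regular null hypersurface to which $\partial_t$ and $\partial_\psi$
are tangent. By analyticity, the local results above hold throughout the
exterior.

Case (C) contradicts the behavior at infinity. In case (B) we have
$\det h=-r^4$, so a horizon could only lie at $r=0$. Along a timelike geodesic
with tangent $w$, the quantity $E=r^2\dd\theta(w)$ is conserved and nonzero.
Then $S(w,w)=-3cE^2/(2r^5)$ diverges, so no regular horizon can be crossed.

In case (A), $S_{\mu\nu}S^{\mu\nu}=3c^2/(2r^6)$ and $r=0$ is singular. If
$\varepsilon=-1$, the vector $\partial_\theta$ is timelike for all $r>0$ and
cannot be tangent to a null hypersurface. Only $\varepsilon=+1$ is left, with the
horizon at a positive zero of $f$.

The behavior at infinity makes $\dd\theta^2-\dd T^2/\ell^2$ a constant multiple of
$\dd\psi^2-\dd t^2/\ell^2$. The multiple can be set to one by the scaling
\begin{align}
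(r,T,\theta,b,m,c)\to(\alpha r,\,T/\alpha,\,\theta/\alpha,\,b/\alpha,\,
\alpha^2m,\,\alpha^3c).\label{scale}
\end{align}
Up to reflections, $(T,\theta)$ is then a boost of $(t,\psi)$.

Finally, $\phi^2=8/(1+rb)$ is finite for all large $r$ only if $b\ge0$. A zero of
$b$ would then be a double zero, and (\ref{red}) would give $b\equiv0$. We may
therefore write $b=1/u^2$ with $u$ finite. Poles of $b$ are allowed, and they are
the zeros of $u$ and of $\phi$.

\section{The new solution and its properties}

We are led to the potential $V=-1/\ell^2+X\phi^6$ and to the fields
\begin{align}
&\dd s^2=-f\,\dd T^2+\frac{\dd r^2}{f}+r^2\dd\theta^2,\qquad
f=\frac{r^2}{\ell^2}-m-\frac cr,\qquad
\phi=\frac{\sqrt8\,u(\theta)}{\sqrt{r+u(\theta)^2}},\label{sol}\\
&T=\gamma(t-\Omega\ell^2\psi),\qquad\theta=\gamma(\psi-\Omega t),\qquad
\gamma=(1-\Omega^2\ell^2)^{-1/2}.\label{boost}
\end{align}
The profile $u$ is a solution of the anharmonic oscillator
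$u''=(mu-3\lambda u^5)/4$ with first integral
\begin{align}
4u'^2=Q(u)\equiv mu^2-\lambda u^6-c,\qquad \lambda\equiv\frac1{\ell^2}-512X.
\label{osc}
\end{align}
The boost (\ref{boost}) is the one used in \cite{CFM}. The angular dependence is
what is new.

The solution can be checked directly, independently of Section 2. The Ricci
tensor is diagonal, with
\[
R^T{}_T=R^r{}_r=-\frac2{\ell^2}+\frac c{2r^3},\qquad
R^\theta{}_\theta=-\frac2{\ell^2}-\frac c{r^3},
\]
so (\ref{TR}) holds. The Hessian of $\tau=rb$ is also diagonal, with
\[
\nabla^T\nabla_T\tau=\nabla^r\nabla_r\tau=\frac{f'b}{2},\qquad
\nabla^\theta\nabla_\theta\tau=\frac{b''+fb}{r}.
\]
Hence (\ref{TF}) reduces to the single equation
\[
\frac{b''}r-\frac{mb}{r}-\frac{3cb}{2r^2}=-\frac{3c}{2r^3}\,rb\,(1+rb),
\]
which is $b''=mb-\frac32cb^2$. It follows that
$\Box\tau=3rb/\ell^2-3cb^2/(2r)$. Together with $(\nabla\tau)^2=fb^2+b'^2$, this
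gives
\[
(1+\tau)^{5/2}\Big(\Box+\frac3{4\ell^2}\Big)(1+\tau)^{-1/2}
=\frac34\Big(b'^2-mb^2+cb^3+\frac1{\ell^2}\Big).
\]
Eq.(\ref{KG}) requires the right hand side to equal $384X$, that is,
\begin{align}
b'^2=mb^2-cb^3-\lambda.\label{beq}
\end{align}
This is (\ref{osc}) for $b=1/u^2$. At the zeros of $u$ the fields (\ref{sol}) are
analytic, and the equations hold by continuity.

\subsection{The angular profile}

The function $u$ must be periodic, and we want it non-constant. A horizon then
requires
\begin{align}
\lambda>0,\qquad m>0.
\end{align}
Indeed, if $\lambda>0$ and $m\le0$, eq.(\ref{osc}) gives $c<0$, so $f>0$ for all
$r>0$. If $\lambda\le0$, the inequality $u''/u\le0$ at the maximum of $|u|$
implies $m\le0$ and $uu''\le0$ everywhere. Then $u$ has a zero, where
$c=-4u'^2<0$, and again $f>0$.

We now introduce
\begin{align}
\eta=\frac{3\sqrt{3\lambda}\;c}{2m^{3/2}}.
\end{align}
Real solutions need $\max Q\geq0$, which is $\eta\le1$. For $0<\eta<1$, $u$
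oscillates in one well of a double well potential and the hair is
\emph{nodeless}. For $\eta<0$, $u$ passes over the barrier and the hair is
\emph{sign-changing}. The values $\eta=1$ and $\eta=0$ give no non-constant
periodic solution. Substituting $cb=m/3-4\wp$ in (\ref{beq}) gives the
Weierstrass equation, so that
\begin{align}
u^2=\frac{3c}{m-12\,\wp(\theta-\theta_0;g_2,g_3)},\qquad
g_2=\frac{m^2}{12},\qquad g_3=\frac{m^3(2\eta^2-1)}{216}.\label{wp}
\end{align}
Here $\theta_0$ is real for $\eta<0$, and is shifted by the imaginary half-period
for $\eta>0$.

In both cases the period of $u^2$ is
\begin{align}
P=\frac{2\pi}{\sqrt m}\,F(1-\eta^2),\qquad
F(e)={}_2F_1\Big(\frac16,\frac56;1;e\Big).\label{period}
\end{align}
To derive this classical expression, put $y=3cb/(2m)-1$ and $e=1-\eta^2$. Then
$y'^2=\frac m3(e-w^2)$ with $w=y\sqrt{3+2y}$. By Lagrange inversion, the
coefficient of $w^{2j}$ in $\dd y/\dd w$ is
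$3^{-j-1/2}(2/3)^{2j}(j+\frac12)_{2j}/(2j)!$. The odd powers do not contribute,
and
\[
\oint\frac{w^{2j}\,\dd w}{\sqrt{e-w^2}}=2\pi e^j\,\frac{(\frac12)_j}{j!}.
\]
Using $(\frac12)_{3j}=27^j(\frac16)_j(\frac12)_j(\frac56)_j$ and
$(2j)!=4^jj!\,(\frac12)_j$, we obtain (\ref{period}) for $0<\eta<1$. For
$-1<\eta<0$, $y$ runs over the other real component of the same elliptic curve,
which has the same period. The result extends to $\eta\le-1$ because both sides
are analytic for $\eta<0$.

Euler's integral,
\[
F(e)=\frac1{2\pi}\int_0^1x^{-1/6}(1-x)^{-5/6}(1-ex)^{-1/6}\,\dd x,
\]
shows that $F$ increases strictly from $0$ to $\infty$ on $-\infty<e<1$, with
$F(0)=1$.

One turn in $\psi$ advances $\theta$ by $2\pi\gamma$. The scalar is therefore
single valued if and only if
\begin{align}
\gamma\sqrt m=n\,F(1-\eta^2),\qquad n=1,2,\dots,\qquad
n\text{ even if }\eta<0.\label{quant}
\end{align}
The integer $n$ is the number of maxima of $\phi^2$ around the circle. For each
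$n$ and each sign of $\eta$, eq.(\ref{quant}) determines $c$ and leaves $m$ and
$\Omega$ as continuous parameters.

\subsection{A single Killing vector}

We have $\phi^2<8$ for all $r>0$. The effective Newton constant is thus positive
and the Einstein frame is regular. Its metric and scalar are
\begin{align}
\dd\tilde s^2=\Big(1-\frac{\phi^2}8\Big)^2\dd s^2
=\frac{r^2}{(r+u^2)^2}\Big(-f\,\dd T^2+\frac{\dd r^2}f+r^2\dd\theta^2\Big),
\qquad\sinh\Phi=\frac u{\sqrt r}.\label{EF}
\end{align}
They solve the minimally coupled model of \cite{HMTZ}, whose Lagrangian is
proportional to $\tilde R/16-\frac12(\tilde\nabla\Phi)^2-V_\nu$, with
\[
V_\nu=-\frac{\cosh^6\Phi+\nu\sinh^6\Phi}{8\ell^2},\qquad\nu=-512X\ell^2 .
\]

In this frame $\tilde R_{\mu\nu}=8\partial_\mu\Phi\,\partial_\nu\Phi
+16V_\nu\tilde g_{\mu\nu}$. The splitting into a tensor of rank at most one and a
multiple of the metric is unique. Any Killing vector of $\tilde g$, even a local
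one, therefore preserves $V_\nu(\Phi)$, hence $\Phi$, and hence $g$. It then
preserves $S_{\mu\nu}S^{\mu\nu}$, and so $r$ and $u(\theta)^2$. Since $u$ is not
constant, the vector is parallel to $\partial_T$, and parallel Killing vectors
differ by a constant factor. Up to normalization, \emph{the only Killing vector
of (\ref{EF}) is}
\begin{align}
\xi=\partial_t+\Omega\,\partial_\psi=\gamma^{-1}\partial_T .
\end{align}
The orthogonal surfaces $T=\text{const}$ do not close up when $\Omega\ne0$. As
for rotating BTZ, the solution is locally but not globally static.

\subsection{Mass and angular momentum}

In terms of $\varrho=r^2/(r+u^2)$, and with $\delta=m\gamma^2\Omega^2\ell^4$, the
fields (\ref{EF}) behave as
\begin{align*}
&\Phi=\frac u{\varrho^{1/2}}-\frac{2u^3}{3\varrho^{3/2}}+O(\varrho^{-5/2}),\qquad
\tilde g_{\varrho\varrho}=\frac{(r+u^2)^2}{(r+2u^2)^2f}
=\frac{\ell^2}{\varrho^2}-\frac{4\ell^2u^2}{\varrho^3}+O(\varrho^{-4}),\\
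&\tilde g_{tt}=-\frac{\varrho^2}{\ell^2}+O(1),\qquad
\tilde g_{\psi\psi}=\varrho^2+\delta+O(\varrho^{-1}),\\
&\tilde g_{t\psi}=-m\gamma^2\Omega\ell^2+O(\varrho^{-1}),\qquad
\tilde g_{\varrho a}=O(\varrho^{-2}).
\end{align*}
These are the boundary conditions (2.2)--(2.3) of \cite{HMTZ}, in which the
leading coefficient of $\Phi$ may be any function of $t$ and $\psi$. So the new
solutions belong to the same phase space as the HMTZ and BTZ black holes. The
inhomogeneity is not imposed by a source at the boundary.

For $8\pi G=1$, the charges given in eq.(2.6) of \cite{HMTZ} are the limits as
$\varrho\to\infty$ of
\begin{align*}
M&=\frac1{2\ell^2}\oint\dd\psi\left[\tilde g_{\psi\psi}-\varrho^2
-2\varrho^2\big(\ell D^{-1/2}-1\big)
+4\varrho^2\Big(\Phi^2+\frac{\Phi^4}3\Big)\right],\\
J&=-\oint\dd\psi\;\tilde g_{t\psi}.
\end{align*}
Here $D$ is the determinant of the spatial metric, and the sign of $J$ is chosen
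to be that of $\Omega$. For our solution
\[
\ell D^{-1/2}=1+\frac{2u^2}r-\frac{m\ell^2+\delta}{2r^2}+O(r^{-3}),\qquad
\Phi^2+\frac{\Phi^4}3=\frac{u^2}r+O(r^{-3}).
\]
The terms containing $u$ cancel, and the square bracket tends to
$m\ell^2+2\delta$. Therefore
\begin{align}
M=\pi m\gamma^2(1+\Omega^2\ell^2),\qquad J=2\pi m\gamma^2\Omega\ell^2.\label{MJ}
\end{align}
This maps the set $m>0$, $|\Omega|\ell<1$ one-to-one onto $|J|<\ell M$. Moreover
$\gamma\sqrt m$ equals the number $N$ defined in (\ref{N}), and $\ell N$ is the
horizon radius of the BTZ black hole with the same charges. Condition
(\ref{quant}) becomes
\begin{align}
F(1-\eta^2)=N/n.\label{quant2}
\end{align}

\section{Horizon structure and entropy}

The horizons are the positive roots of $rf=r^3/\ell^2-mr-c$. Let $r_+$ be the
largest one. With $v=T+\int\dd r/f$ the metric becomes
$-f\,\dd v^2+2\,\dd v\,\dd r+r^2\dd\theta^2$, while $\phi$ depends only on $r$ and
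$\theta$. In both frames the fields are thus analytic across the horizon and for
all $r>0$. The horizon is generated by $\xi$, which is timelike for all $r>r_+$.

For $r\geq r_+$ we have $m+c/r>0$, and so
$g_{\psi\psi}=r^2+\gamma^2\Omega^2\ell^4(m+c/r)$ is positive. It follows that
$g^{tt}=-g_{\psi\psi}/(r^2f)<0$ outside the horizon, and the exterior has no
closed causal curves.

\subsection{Nodeless hair}

For $0<\eta<1$ we have $c>0$, so $rf$ has exactly one positive root, which is
simple. It encloses a spacelike singularity at $r=0$. On this range of $\eta$,
$F(1-\eta^2)$ takes every value in $(1,\infty)$ exactly once. Hence
(\ref{quant2}) has one solution if $n<N$ and none otherwise.

\subsection{Sign-changing hair}

For $\eta<0$, $F(1-\eta^2)$ takes every positive value exactly once, so
(\ref{quant2}) has one solution for each even $n$. The minimum of $rf$ lies at
$r=\ell\sqrt{m/3}$, and it is negative precisely when $\eta^2<\lambda\ell^2$. We
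have $1-\lambda\ell^2=512X\ell^2$, and we define $F_X=F(512X\ell^2)$. Since $F$ is
increasing, there are three possibilities.
\begin{itemize}
\item If $nF_X<N$, the solution is a non-extremal black hole with an inner and an
outer horizon.
\item If $nF_X=N$, it is an extremal black hole with $r_+=\ell\sqrt{m/3}$. Unlike
extremal BTZ it has $|J|<\ell M$, and $J$ may vanish.
\item If $nF_X>N$, the singularity is naked.
\end{itemize}

Combining these two subsections with Section 2, we arrive at the main result.

\medskip
\noindent\emph{Consider black holes in the sense of Section 2.3 whose metric is
not of constant curvature and whose scalar depends on $t$ or $\psi$. They exist
only if $V=-1/\ell^2+X\phi^6$ with $X<1/(512\ell^2)$, and only for $|J|<\ell M$.
For each such $X$, $M$ and $J$, up to rotations and $\phi\to-\phi$, there is
exactly one with nodeless hair for each integer $1\le n<N$, and exactly one with
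sign-changing hair for each even integer $2\le n\le N/F_X$. There are no others.
All of them are given by (\ref{sol}), (\ref{boost}), (\ref{wp}) and
(\ref{quant2}).}

\subsection{First law and comparison of entropies}

The temperature is $T_H=f'(r_+)/(4\pi\gamma)$. The entropy is the length of the
horizon in the Einstein frame divided by $4G$,
\begin{align}
\mathcal S=4\pi^2\ell\,n\,\Sigma,\qquad
\Sigma=\frac1{2\pi\ell}\int_0^P\frac{r_+^2\,\dd\theta}{r_++u^2}.
\end{align}
By the scaling (\ref{scale}), $\Sigma$ depends only on $\eta$ at fixed couplings.
We claim that, away from extremality,
\begin{align}
\dd\Sigma=q\,\dd F,\qquad q=\frac{2\sqrt m}{\ell f'(r_+)}=\frac{2z}{3z^2-1},\qquad
z=\frac{r_+}{\ell\sqrt m},\label{dS}
\end{align}
where $F$ stands for $F(1-\eta^2)$.

To prove this it is enough to vary $c$ at fixed $m$. Write an integral over a
full period of $u$ as a contour integral around the two turning points, with
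$\dd\theta=2\,\dd u/\sqrt Q$. We use $\dd r_+/\dd c=1/(r_+f'(r_+))$,
$r_+^2f'(r_+)=2mr_++3c$ and $\frac12uQ'=3Q-2mu^2+3c$. Then
\begin{align*}
&f'(r_+)\frac{\dd}{\dd c}\oint\frac{r_+^2\,\dd\theta}{r_++u^2}
-2m\frac{\dd}{\dd c}\oint\dd\theta\\
&\qquad=\oint\left[\frac{3c-2mu^2}{(r_++u^2)Q^{3/2}}
+\frac{2(r_++2u^2)}{(r_++u^2)^2Q^{1/2}}\right]\dd u
=-\oint\dd\left[\frac u{(r_++u^2)\sqrt Q}\right]=0 .
\end{align*}
In view of (\ref{period}), this is (\ref{dS}).

Since $N=nF$, eq.(\ref{dS}) gives $T_H\,\dd\mathcal S=2\pi\sqrt m\,\dd N/\gamma$
along each family. On the other hand, (\ref{MJ}) gives
$\dd M-\Omega\,\dd J=\pi\,\dd m+2\pi m\,\dd\gamma/\gamma$, which is the same
expression. Thus
\begin{align}
\dd M=T_H\,\dd\mathcal S+\Omega\,\dd J .
\end{align}
This is also an independent check of the charges.

The BTZ black hole with the same $M$ and $J$ has entropy $4\pi^2\ell N$, so
$\mathcal S/\mathcal S_{\rm BTZ}=\Sigma/F$. The horizon equation reads
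$z^3-z=2\eta/(3\ell\sqrt{3\lambda})$. It shows that $z$ increases with $\eta$, so
$q$ decreases with $\eta$, and that $z=q=1$ at $\eta=0$.

At $\eta=1$ the profile is the constant $u^2=3c/(2m)$. This is the axisymmetric
hairy black hole of \cite{CFM}, whose entropy we call $\mathcal S_{\rm ax}$. There
$F=1$, and direct evaluation gives $\Sigma=q$. Call this value $q_1$. For nodeless
hair, (\ref{dS}) now gives
\[
\frac{\mathcal S}{\mathcal S_{\rm BTZ}}
=\frac nN\Big(q_1+\int_1^{N/n}q\,\dd F\Big),
\]
where $q$ rises from $q_1$ towards $1$ as $F$ grows. This is an average of $q$,
and it increases strictly with $N/n$. At fixed $M$ and $J$ we therefore have
\begin{align}
\mathcal S_{\rm ax}<\dots<\mathcal S_{n=3}<\mathcal S_{n=2}<\mathcal S_{n=1}
<\mathcal S_{\rm BTZ}.\label{order}
\end{align}
Thus the axisymmetric hairy black hole is not the hairy one of highest entropy
once $N>1$. In the double-trace model of \cite{DSS}, by contrast, the
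axisymmetric hair was found to be favored.

For sign-changing hair, $\Sigma/F<z<1<q$. Hence
$\dd(\Sigma/F)=(q-\Sigma/F)\,\dd F/F$ has the sign of $\dd F$. The entropy again
decreases with $n$ and lies below that of BTZ.

\section{Special cases}

\subsection{Limits which are already known}

\begin{itemize}
\item For $\eta=1$ we have $u^2=B$, $m=3\lambda B^2$ and $c=2\lambda B^3$, with
$B$ constant. This is the rotating black hole of \cite{CFM}. At $\Omega=0$ it is
the HMTZ solution, which is also (\ref{radial}) with $a=r_0=0$. If in addition
$X=0$, it is the solution of \cite{MZ}. By (\ref{quant2}), the $n$-th nodeless
family branches off from the axisymmetric one on the curve $N=n$ of the $(M,J)$
plane.
\item For $\eta=0$ the metric $g$ is BTZ. Either $u=0$, or
$u^2=\sqrt{m/\lambda}\,\operatorname{sech}\big(\sqrt m(\theta-\theta_0)\big)$.
The latter is a stealth field contained in the local solutions of \cite{EGL}. It
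is not periodic, so it cannot dress a compact horizon. The back reaction term
$c/r$ is what makes a periodic profile possible.
\end{itemize}

\subsection{An elementary family}

At $\eta=-1$ the elliptic function degenerates, $F=1$, and (\ref{quant2}) becomes
$N=n$ with $n$ even. Put $m=3\lambda B^2$ and $c=-2\lambda B^3$. Then $x=u^2/B$
obeys $x'^2=\frac m3x(2-x)(1+x)^2$. This is solved by
$x=2\sin^2\vartheta/(3-2\sin^2\vartheta)$ with $\vartheta=\sqrt m\,\theta/2$.
The solution reads
\begin{align}
f&=\frac{r^2}{\ell^2}-3\lambda B^2+\frac{2\lambda B^3}r,\qquad
B=\frac n{\gamma\sqrt{3\lambda}},\\
\phi&=\frac{4\sqrt B\,\sin\vartheta}{\sqrt{3r-2(r-B)\sin^2\vartheta}},\qquad
\vartheta=\frac n2(\psi-\Omega t),
\end{align}
with $|\Omega|\ell<1$ arbitrary. It is a black hole if and only if $X\le0$.

For $X=0$ the scalar has no self-interaction, and
\[
f=\frac{(r-B)^2(r+2B)}{\ell^2r}.
\]
The original theory of \cite{MZ} thus contains extremal rotating black holes
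without axial symmetry, written entirely in elementary functions. On the horizon
$\phi=(4/\sqrt3)\sin\vartheta$. The entropy is
$\mathcal S=8\pi^2\ell\,n/(3\sqrt3)$, independently of $\Omega$.

\section{Concluding remarks}

It was stressed in \cite{ZXZ} that a metric ansatz strongly restricts both the
scalar field and its potential. We have found that, for black holes of
non-constant curvature, a stationary circular metric allows exactly one
alternative to radial hair. The potential must be sextic, and the constant $B$ in
the familiar profile $\phi^2=8B/(r+B)$ is replaced by an elliptic function of a
corotating angle. The resulting black holes violate uniqueness by an arbitrarily
large amount, within one theory and one set of boundary conditions.

Two questions are left open. First, our classification assumes that the metric
of the conformal frame is stationary and circular. It does not exclude further
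black holes in which this metric has less symmetry, in particular for $Y\ne0$.
Second, we have not studied dynamical stability. The black hole of \cite{MZ} is
known to be unstable \cite{Martinez}, and (\ref{order}) suggests that the new
solutions may likewise decay towards BTZ. Since the backgrounds are explicit,
they offer a setting in which perturbations of a black hole with one Killing
vector can be studied without first constructing it numerically.

\end{document}
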